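\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{tr}}

\title{Pseudo-Codewords of General LDPC Codes via Zeta Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Koetter, Li, Vontobel and Walker showed that the monomials of the edge zeta function of a cycle code are its pseudo-codewords, and conjectured that general low-density parity-check (LDPC) codes have such a zeta function too. We construct one for every binary parity-check matrix. It has an Euler product and a determinant formula, its monomials are exactly the pseudo-codewords, and for cycle codes it equals the edge zeta function. The determinant has size $n\,2^{O(r)}$, where $n$ is the block length and $r$ counts the edges at bit nodes of degree other than two. We show that the exponential dependence on $r$ is necessary, and that for every asymptotically good LDPC family the least size of a zeta function with nonnegative weights is $2^{\Theta(n)}$. For random regular codes we also rule out polynomial size with arbitrary complex weights, when the check degree is at least six.
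\end{abstract}

\section{Introduction}

An iterative decoder sees only small neighborhoods in the Tanner graph of a parity-check matrix $H$, and these look the same in every finite cover. Codewords of covers therefore compete with the true codewords. Their projections, the pseudo-codewords, span the fundamental cone $K(H)$ \cite{KV}, which also governs linear programming decoding \cite{FWK}.

For cycle codes, in which all bit nodes have degree two, one determinant records all pseudo-codewords. Koetter, Li, Vontobel and Walker \cite{KLVW04} showed that the monomials of Hashimoto's edge zeta function \cite{Has,ST} of the normal graph are exactly the unscaled pseudo-codewords, so that its Newton polyhedron is $K(H)$. They conjectured that such a zeta function exists for general LDPC codes.

Two partial answers are known. In \cite{KLVW07} the same authors find the pseudo-codewords of a general code among the monomials of the edge zeta function of a Tanner graph, but only monomials of a special form count and the others must be discarded. Li, Lu and Wang \cite{LLW}, and then Kositwattanarerk and Matthews \cite{KM}, proved that the sum of all pseudo-codeword monomials is a rational function; see \cite{KMMY} for recent work on it. That function has the right monomials, but it is not given as a product over cycles and does not specialize to the edge zeta function.

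The conjecture is informal, and we read it as asking for all the features of the cycle code case at once. For every $H$ we define a matrix, by a local non-backtracking rule, whose zeta function $\zeta_H$ is both an Euler product over primitive cycles and the reciprocal of a determinant. Its monomials are exactly the unscaled pseudo-codewords, and it is the edge zeta function when $H$ defines a cycle code (Th.~\ref{th:main}). The matrix has size at most $(2n+1)6^r$, where $n$ is the block length and $r$ is the number of ones in the columns of weight other than two.

One would like a matrix of polynomial size, as for cycle codes. We prove that none exists, in three senses.
\begin{itemize}
\item For some $H$ with all degrees at most three, every rational function with Newton polyhedron $K(H)$ has degree at least $2^{r/3}$ (Th.~\ref{th:worst}).
\item For every asymptotically good LDPC family, the least size of a zeta function with nonnegative weights and the right monomials is $2^{\Theta(n)}$ (Cor.~\ref{cor:good}).
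\item For almost all $(d_v,d_c)$-regular codes with $3\le d_v<d_c$, size $2^{\Omega(n)}$ is needed with nonnegative weights even if only the Newton polyhedron is prescribed. If $d_c\ge6$, size $2^{\Omega(n/\log n)}$ is needed with arbitrary complex weights (Th.~\ref{th:regular}).
\end{itemize}
We do not know whether the logarithm in the last bound can be removed.

Several ideas come from elsewhere. Walks on sets of unsatisfied checks appear in Kikuchi graphs \cite{WEM}. Reordering a solution of a linear system so that it becomes a walk in a small state graph is the Steinitz lemma method of \cite{EW}, and our reordering uses Chobanyan's transference argument \cite{Cho}. The lower bounds for nonnegative weights cut and paste walks, as is done for trellises in \cite{LV} and for flow formulations in \cite{FP}. The closure operation in Sec.~\ref{sec:regular} is of a kind familiar from proof complexity \cite{AR}.

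Secs.~\ref{sec:codes} and \ref{sec:cone} fix notation for Tanner graphs and the fundamental cone. Sec.~\ref{sec:zeta} defines $\zeta_H$, and Sec.~\ref{sec:main} proves the main theorem. Secs.~\ref{sec:size} and \ref{sec:regular} contain the lower bounds. Two examples accompany the text: Code A illustrates the construction, and Code B shows why it must be large.

\section{Parity-Check Matrices and Their Graphs}\label{sec:codes}

\begin{definition}
Let $H=(h_{ji})$ be a binary $m\times n$ matrix with null space $C$. We call its column indices $i$ \emph{bits} and its row indices $j$ \emph{checks}, and put $I_j=\{i: h_{ji}=1\}$ and $J_i=\{j:h_{ji}=1\}$. The \emph{Tanner graph} $T(H)$ has the bits and checks as vertices, with an edge $(i,j)$ whenever $h_{ji}=1$.
\end{definition}

\begin{definition}
A bit is \emph{ordinary} if it has degree two and \emph{special} otherwise. An edge $(i,j)$ is ordinary or special according as $i$ is. We write $n_2$ for the number of ordinary bits and $r$ for the number of special edges. If all bits are ordinary, $C$ is a \emph{cycle code}. Its \emph{normal graph} $N(H)$ has the checks as vertices, and bit $i$ is an edge joining the two checks in $J_i$. Parallel edges are allowed.
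\end{definition}

\begin{example}[Code A]
Let
\[
H=\begin{pmatrix}1&1&1&0\\1&1&0&1\\1&0&1&1\end{pmatrix}.
\]
Then $C=\{(0,0,0,0),(0,1,1,1)\}$. Only bit $1$ is special, and $r=3$.
\end{example}

\begin{example}[Code B]
For $L\ge1$, take bits $a_0,\dots,a_L$ and $b_0,\dots,b_{L-1}$, and checks $\{a_t,b_t\}$ and $\{a_t,b_t,a_{t+1}\}$ for $0\le t<L$. The special bits are $a_1,\dots,a_{L-1}$, of degree three, and $a_L$, of degree one. Thus $n=2L+1$ and $r=3L-2$.
\end{example}

\section{Pseudo-Codewords and the Fundamental Cone}\label{sec:cone}

\begin{definition}\cite{KV}
An \emph{$M$-cover} of $T(H)$ has $M$ lifts of each vertex and, for each edge $(i,j)$, a perfect matching between the lifts of $i$ and those of $j$. Given a codeword of the code defined by a cover, let $\omega_i$ count the lifts of $i$ that carry a one. The vector $\omega\in\N_0^n$ is an \emph{unscaled pseudo-codeword}. We write $P(H)$ for the set of all of these. The \emph{fundamental cone} is
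\[
K(H)=\Big\{\omega\in\R_{\ge0}^n:\ \omega_i\le\sum_{i'\in I_j\setminus\{i\}}\omega_{i'}\ \text{ for every edge }(i,j)\Big\}.
\]
\end{definition}

It is convenient to describe pseudo-codewords without naming a cover.

\begin{definition}
Given $\omega\in\N_0^n$, take $\omega_i$ \emph{copies} of each bit $i$, and give each copy one \emph{socket} of \emph{type} $(i,j)$ for every $j\in J_i$. A \emph{pairing} for $\omega$ is a partition of all the sockets into pairs, each with types $(i,j)$ and $(i',j)$ for some $j$ and some $i\ne i'$.
\end{definition}

The next lemma is essentially \cite[Th.~4.4]{KLVW07}. We include a short proof.

\begin{lemma}\label{lem:pairing}
For $\omega\in\N_0^n$ the following are equivalent:
{\rm(a)} $\omega\in P(H)$;
{\rm(b)} $\omega\in K(H)$ and $H\omega\equiv0\pmod 2$;
{\rm(c)} $\omega$ has a pairing.
\end{lemma}

\begin{proof}
Assume (a), and take as copies the lifted bits that carry a one. Each lifted check sees an even number of them, lying over distinct bits. Pairing these gives (c).

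Assume (c), and take $M$ large. Regard the copies of $i$ as distinct lifts of $i$, and send the pairs at check $j$ to distinct lifts of $j$. For each edge $(i,j)$ this matches the copies of $i$ to distinct lifts of $j$. Extend this to a perfect matching. In the resulting cover every check sees zero or two copies, so (a) holds.

Clearly (c) implies (b). Under (b), there are $2h$ sockets at check $j$ for some integer $h$, and at most $h$ of any one type. List them type by type and pair position $s$ with position $s+h$. This gives (c).
\end{proof}

By (b), $P(H)$ is closed under addition and contains twice every integer point of the rational cone $K(H)$. Hence
\begin{equation}\label{eq:hull}
\operatorname{conv}P(H)=K(H).
\end{equation}

\begin{definition}
The \emph{generator} of an extreme ray of $K(H)$ is the shortest nonzero integer vector $\rho$ on it. We write $\Delta(H)$ for the largest value of $|\rho|=\sum_i\rho_i$ over all generators.
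\end{definition}

\begin{example}[Code B]\label{ex:ray}
The cone is given by $\omega_{a_t}=\omega_{b_t}$ and $0\le\omega_{a_{t+1}}\le2\omega_{a_t}$. Making all the upper bounds tight leaves an extreme ray, whose generator has $\rho_{a_t}=2^t$. So $\Delta(H)\ge2^L$.
\end{example}

\section{Zeta Functions of Tanner Graphs}\label{sec:zeta}

We write $u^\omega=u_1^{\omega_1}\cdots u_n^{\omega_n}$. An \emph{exponent vector} of a power series is an $\omega$ for which $u^\omega$ has nonzero coefficient. The \emph{Newton polyhedron} is the convex hull of the exponent vectors.

\begin{definition}
For complex $\nu\times\nu$ matrices $B=(B_1,\dots,B_n)$, the power series
\[
Z_B(u)=\det\Big(\Id-\sum_i u_iB_i\Big)^{-1}
\]
is a \emph{zeta function of size $\nu$}. It has \emph{nonnegative weights} if all entries of the $B_i$ are real and nonnegative. In that case we draw an arc $p\to p'$ with label $i$ whenever $B_i(p,p')>0$. The \emph{content} $c(\Gamma)\in\N_0^n$ of a walk $\Gamma$ counts how often each label occurs in it. Closed walks have positive length. A closed walk is \emph{primitive} if it is not a repetition of a shorter one, and closed walks are \emph{equivalent} if they differ by a cyclic shift.
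\end{definition}

The following facts are standard (cf.~\cite{ST}).

\begin{lemma}\label{lem:euler}
If $Z_B$ has nonnegative weights, its exponent vectors are the finite sums, including the empty sum, of contents of closed walks. If all entries of the $B_i$ are $0$ or $1$, then
\[
Z_B(u)=\prod_{[\Gamma]}\big(1-u^{c(\Gamma)}\big)^{-1},
\]
where $[\Gamma]$ runs over the equivalence classes of primitive closed walks.
\end{lemma}

\begin{proof}
We have $\log Z_B=\sum_{\ell\ge1}\frac1\ell\tr(\sum_iu_iB_i)^\ell$. The trace is a sum of terms $u^{c(\Gamma)}$, with positive coefficients, over the closed walks of length $\ell$. Exponentiating causes no cancellation, which gives the first claim. In the $0/1$ case, the $s$-fold repetitions of the walks in a primitive class $[\Gamma]$ contribute $u^{s\,c(\Gamma)}/s$ to the logarithm. Summing over $s$ gives the product.
\end{proof}

A backtrackless walk in a normal graph carries one loose end from check to check. A bit of higher degree creates or absorbs several loose ends at once, so we keep track of a multiset of them.

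\begin{definition}\label{def:zeta}
A \emph{state} is a multiset of edges of $T(H)$, called \emph{tokens}, that contains each special edge at most five times and contains at most one ordinary token in total. A \emph{move at bit $i$} does one of the following at each check $j\in J_i$:
\begin{itemize}
\item it adds a token $(i,j)$; or
\item it removes one token $(i',j)$ with $i'\ne i$.
\end{itemize}
Let $A_i$ be the $0/1$ matrix, indexed by states, with $A_i(S,S')=1$ if and only if a move at $i$ turns $S$ into $S'$. The \emph{zeta function of $H$} is
\[
\zeta_H(u)=\det\Big(\Id-\sum_iu_iA_i\Big)^{-1}.
\]
\end{definition}

The condition $i'\ne i$ is the non-backtracking rule. There are $(2n_2+1)6^r$ states.

\begin{lemma}\label{lem:cycle}
If $H$ defines a cycle code, then $\zeta_H$ is the edge zeta function of $N(H)$.
\end{lemma}

\begin{proof}
The states are the empty state and the single tokens. Identify the token $(i,j)$ with the edge $i$ of $N(H)$ directed towards $j$. A move between states cannot add two tokens or remove two. So the empty state is isolated, and every move replaces some $(i,j)$ by $(i',j')$, where $i'\ne i$ and $J_{i'}=\{j,j'\}$. This is a backtrackless step onto the edge $i'$, with weight $u_{i'}$. Apart from a zero row and column, $\sum_iu_iA_i$ is therefore the weighted directed edge matrix of $N(H)$, whose determinant formula \cite{Has,ST} gives the edge zeta function.
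\end{proof}

\section{Relating the Fundamental Cone and the Zeta Function of a General Code}\label{sec:main}

The two examples show how a pseudo-codeword becomes a closed walk, and what can go wrong.

\begin{example}[Code A]
Start at the empty state and move twice at bit $1$. This puts two tokens on each of $(1,1)$, $(1,2)$ and $(1,3)$. Moves at bits $2$, $3$ and $4$ can then remove two tokens each, leaving the empty state. So $u_1^2u_2u_3u_4$ occurs in $\zeta_H$. Its exponent vector $(2,1,1,1)$ is a pseudo-codeword outside the span of the codewords.
\end{example}

\begin{example}[Code B]
The generator in Ex.~\ref{ex:ray} is a pseudo-codeword with $2^L$ copies of $a_L$. Moving at all of these first would put $2^L$ tokens on one edge. The copies of different bits have to be interleaved.
\end{example}

The next lemma provides the interleaving. In it, a \emph{thread} is any object with a \emph{first end} and a \emph{last end}, each having a special edge as its \emph{type}. For an ordered family of threads, $f_e(t)$ denotes the number of ends of type $e$ among the first $t$ threads.

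\begin{lemma}\label{lem:order}
Suppose that in a finite family of threads, any two edges at the same special bit occur equally often as types of ends. Then the threads can be ordered so that
\[
|f_e(t)-f_{e'}(t)|\le4
\]
for all $t$ and all edges $e,e'$ at the same special bit.
\end{lemma}

\begin{proof}
Choose an order that minimizes the maximum $D$ of these differences. For each $e$, list in order the threads whose first end has type $e$, and link the first with the second, the third with the fourth, and so on. Do the same for last ends. The links form a union of two matchings, hence a bipartite graph. So we can give the threads signs $\pm1$ such that linked threads have opposite signs.

Let $g_e(t)$ count the ends of type $e$ among the first $t$ threads with these signs. First ends and last ends each contribute $0$ or $\pm1$, so $|g_e(t)|\le2$. Fix $e,e'$ at the same special bit and put $F=f_e-f_{e'}$ and $G=g_e-g_{e'}$. Then $|F|\le D$ and $|G|\le4$.

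Now list the positive threads in their old order, followed by the negative threads in reverse order. An initial segment of this list is of one of two kinds. It may consist of the positive threads among the first $t$ of the old order, and then its difference is $(F(t)+G(t))/2$. Otherwise it is the complement of the negative threads among the first $t$. Since the whole family has difference zero, its difference is then $-(F(t)-G(t))/2$. Minimality gives $D\le(D+4)/2$, so $D\le4$.
\end{proof}

\begin{theorem}\label{th:main}
Let $H$ be any binary parity-check matrix.
\begin{enumerate}
\item[\rm(a)] The monomial $u^\omega$ has nonzero coefficient in $\zeta_H$ if and only if $\omega$ is an unscaled pseudo-codeword.
\item[\rm(b)] The function $\zeta_H$ is the reciprocal of a determinant of size $(2n_2+1)6^r$. It equals $\prod_{[\Gamma]}(1-u^{c(\Gamma)})^{-1}$, taken over the classes of primitive closed walks on the states.
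\item[\rm(c)] For a cycle code, $\zeta_H$ is the edge zeta function of the normal graph.
\end{enumerate}
\end{theorem}

\begin{proof}
Parts (b) and (c) follow from Lemmas~\ref{lem:euler} and \ref{lem:cycle}. For (a), we must show that $P(H)$ is the set of sums of contents of closed walks.

Consider a closed walk, and regard each of its moves at $i$ as a copy of $i$. Each socket then either adds a token or removes one. As the walk is closed, tokens $(i,j)$ are added as often as they are removed. So we can match the sockets that add $(i,j)$ with those that remove it, and the latter have types $(i',j)$ with $i'\ne i$. This is a pairing. Hence the content lies in $P(H)$, and so does any sum of contents.

Conversely, let $\omega\in P(H)$ and fix a pairing. A move at a bit of degree zero is a loop, so we may disregard such bits. Form the multigraph whose vertices are the copies and whose edges are the pairs. A component containing only ordinary copies is a cycle. Going around it gives a closed walk on one-token states, as in Lemma~\ref{lem:cycle}, whose content counts the copies in the component. Remove these components. It suffices to realize all remaining copies by one closed walk.

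The remaining edges split into trails that begin and end at special copies and whose inner vertices, if any, are ordinary. Direct each trail arbitrarily and regard it as a thread whose ends are its two terminal sockets. A special edge $(i,j)$ is the type of exactly $\omega_i$ ends. Order the threads as $\tau_1,\tau_2,\dots$ by Lemma~\ref{lem:order}. Permuting the sockets of one type turns a pairing into a pairing. We may therefore assume that, for every special edge $(i,j)$, the $s$-th end of type $(i,j)$ in this order belongs to the $s$-th copy of $i$.

We now list the copies in stages. In stage $t$, first list the special copies at the ends of $\tau_t$ that are not yet listed. Then list the inner vertices of $\tau_t$ from its first end to its last. At any moment, call a socket \emph{open} if its copy is listed and the copy of its partner is not. Let $S$ be the multiset of types of the open sockets. It is empty at the start and at the end.

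When a copy of $i$ is listed, each of its sockets either becomes open or closes its partner, which has type $(i',j)$ with $i'\ne i$. So $S$ changes by a move at $i$. It remains to check that $S$ is always a state.

During stage $t$, all vertices of $\tau_1,\dots,\tau_{t-1}$ are already listed, and both terminal copies of $\tau_t$ are listed before its inner vertices. Thus the only ordinary socket that can be open is the forward socket of the inner vertex listed last.

Let $e=(i,j)$ be special. By the end of stage $t$, exactly $\max_{e'}f_{e'}(t)$ copies of $i$ are listed, where $e'$ runs over the edges at $i$. The first $f_e(t-1)$ sockets of type $e$ were closed in earlier stages. So during stage $t$ the number of tokens $e$ is at most
\[
\max_{e'}f_{e'}(t)-f_e(t-1).
\]
For $e'=e$ this difference is at most $2$. For $e'\ne e$, the thread $\tau_t$ has only two ends, so one of $f_e$ and $f_{e'}$ increases by at most $1$ at step $t$. Applying Lemma~\ref{lem:order} at time $t$ or $t-1$, respectively, bounds the difference by $5$. Hence $S$ is always a state, and the list is the required closed walk.
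\end{proof}

Together with \eqref{eq:hull}, this gives the statement conjectured in \cite{KLVW04}.

\begin{corollary}
For every binary parity-check matrix $H$, the Newton polyhedron of $\zeta_H$ is the fundamental cone $K(H)$. \qed
\end{corollary}

\section{The Size of a Zeta Function}\label{sec:size}

The size of $\zeta_H$ is polynomial in $n$ as long as $r=O(\log n)$. We first show that no construction can do better in general. The \emph{degree} of a rational function is the larger of the total degrees of its numerator and denominator. A zeta function of size $\nu$ has degree at most $\nu$.

\begin{lemma}\label{lem:degree}
Let $f=F/G$, where $F$ and $G$ are complex polynomials and $G(0)\ne0$. If the Taylor series of $f$ has Newton polyhedron $K(H)$, then $\max(\deg F,\deg G)\ge\Delta(H)$.
\end{lemma}

\begin{proof}
Let $\rho$ generate an extreme ray. Choose a linear form $w$ that is nonnegative on $K(H)$ and vanishes there only on this ray. Let $f_0$ consist of the terms of $f$ whose exponent vectors lie on the ray. The origin and the ray are faces of the Newton polyhedron, so $f_0$ has at least two terms.

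Let $G_0$ consist of the terms of $G$ on which $w$ takes its least value. The terms of $F=fG$ with that value of $w$ add up to $f_0G_0$. If two exponent vectors of $G_0$ differ by a multiple of $\rho$, then $\deg G\ge|\rho|$. Otherwise there is no cancellation in $f_0G_0$. Then two exponent vectors of $F$ differ by a multiple of $\rho$, and $\deg F\ge|\rho|$.
\end{proof}

\begin{theorem}\label{th:worst}
Let $H$ be the matrix of Code B, or its block-diagonal sum with the matrix of any cycle code. Every rational function with Newton polyhedron $K(H)$ has degree at least $2^{r/3}$. In particular, every zeta function with this Newton polyhedron has size at least $2^{r/3}$.
\end{theorem}

\begin{proof}
Adding the second block changes neither $r=3L-2$ nor the extreme ray of Ex.~\ref{ex:ray}. Apply Lemma~\ref{lem:degree}.
\end{proof}

Code B is a poor code. With nonnegative weights, however, the obstruction applies to every good code, whichever parity-check matrix is chosen. The bound is an analogue of the trellis bound in \cite{LV}.

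\begin{theorem}\label{th:distance}
Let $H$ define an $[n,k,d]$ code with $d\ge3$, and put $t=\lfloor(d-1)/2\rfloor$. If a zeta function with nonnegative weights and size $\nu$ has $P(H)$ as its set of exponent vectors, then
\[
\nu^2+1\ge2^{2kt/(3n)}.
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:euler}, each codeword, viewed as a $0/1$ vector, is a sum of contents of closed walks. Each of these contents is a nonzero $0/1$ pseudo-codeword, hence a codeword of some weight $w>2t$. Cut its walk into $\lceil w/t\rceil\le 3w/(2t)$ segments of length at most $t$. Every codeword is thus the sum of the contents of at most $3n/(2t)$ segments, and these contents are $0/1$ vectors.

Suppose two such segments $X$ and $X'$ both lead from $p$ to $p'$. Let $Y$ be the rest of the closed walk containing $X$. Both $XY$ and $X'Y$ are closed walks, so $c(X)-c(X')$ reduces modulo $2$ to a codeword. Its weight is at most $2t<d$, so $c(X)=c(X')$. Therefore at most $\nu^2$ contents of segments occur, and $2^k\le(\nu^2+1)^{3n/(2t)}$.
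\end{proof}

\begin{corollary}\label{cor:good}
Consider a family of matrices $H$ with $O(n)$ ones whose codes have dimension and minimum distance $\Omega(n)$. The least size of a zeta function with nonnegative weights whose exponent vectors are the unscaled pseudo-codewords is $2^{\Theta(n)}$, and $\zeta_H$ has size of this form. \qed
\end{corollary}

\section{Zeta Functions of Regular LDPC Codes}\label{sec:regular}

For typical regular codes we can prescribe only the Newton polyhedron, and we can also allow cancellation. Fix $3\le d_v<d_c$ and put $\varepsilon=1/(3d_c+3)$. In this section all bits have degree $d_v$, all checks have degree $d_c$, and $n$ is large.

\begin{definition}
For $\alpha,\beta>0$, we call $H$ an \emph{$(\alpha,\beta)$-expander} if $T(H)$ has these two properties.
\begin{enumerate}
\item[(S)] Every set $X$ of at most $\alpha n$ vertices spans at most $(1+\varepsilon)|X|$ edges.
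\item[(E)] Every set $X$ of at most half of the vertices has at least $\beta|X|$ neighbors outside $X$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:random}
There are $\alpha,\beta>0$ such that a uniformly random $(d_v,d_c)$-regular matrix is an $(\alpha,\beta)$-expander with probability tending to $1$.
\end{lemma}

\begin{proof}
In the configuration model, a given set of $s\le d_vn/d_c$ vertices spans at least $(1+\varepsilon)s$ edges with probability at most $2^{d_cs}(d_cs/(d_vn))^{(1+\varepsilon)s}$. There are at most $(2en/s)^s$ such sets. So (S) fails with probability at most $\sum_{1\le s\le\alpha n}(\kappa(s/n)^\varepsilon)^s$ for a constant $\kappa$, and this tends to $0$ if $\alpha$ is small. The graph is simple with probability bounded away from $0$, so the same holds in the uniform model.

By \cite{BDH}, with probability tending to $1$ the second largest adjacency eigenvalue is at most $\sqrt{d_v-1}+\sqrt{d_c-1}+o(1)$. This is bounded away from the largest eigenvalue $\sqrt{d_vd_c}$, so (E) follows from Cheeger's inequality.
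\end{proof}

\begin{theorem}\label{th:regular}
Let $H$ be an $(\alpha,\beta)$-expander. The following hold, with constants depending only on $d_v$, $d_c$, $\alpha$ and $\beta$.
\begin{enumerate}
\item[\rm(a)] Every zeta function with nonnegative weights and Newton polyhedron $K(H)$ has size $2^{\Omega(n)}$.
\item[\rm(b)] If $d_c\ge6$, then $\Delta(H)\ge2^{\Omega(n/\log n)}$. Hence every rational function with Newton polyhedron $K(H)$ has degree $2^{\Omega(n/\log n)}$, and every zeta function with this Newton polyhedron has size $2^{\Omega(n/\log n)}$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of {\rm(a)}]
A \emph{unique neighbor} of a set of bits is a check containing exactly one of them. The support of a vector in $K(H)$ has none. Put $t=\lfloor\alpha n/(d_v+1)\rfloor$. If a set $U$ of at most $t$ bits has $z$ neighbors, then (S) gives $d_v|U|\le(1+\varepsilon)(|U|+z)$. Since $\varepsilon\le1/15$, the number of unique neighbors of $U$ is at least
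\begin{equation}\label{eq:unique}
2z-d_v|U|\ge\Big(d_v\frac{1-\varepsilon}{1+\varepsilon}-2\Big)|U|\ge\frac{|U|}2 .
\end{equation}

Let the zeta function have size $\nu$. The code has dimension $k\ge(1-d_v/d_c)n$. Put $q=\lfloor(k-1)/d_c\rfloor$, and let $Q$ be any sequence of $q$ checks. These contain fewer than $k$ bits, so some nonzero codeword vanishes on all their bits. This codeword lies in $K(H)$, so it is a nonnegative combination of contents of closed walks. Hence some closed walk uses no bit of any check in $Q$.

The content of this walk lies in $K(H)$, so by \eqref{eq:unique} it has more than $t$ distinct labels. Write the walk as $X_QY_Q$, where $X_Q$ has exactly $t$ distinct labels. Assign to $Q$ the ordered pair of endpoints of $X_Q$.

Suppose $Q$ and $Q_0$ are assigned the same pair. Then $X_{Q_0}Y_Q$ is a closed walk, so its label set has no unique neighbor. But $Y_Q$ uses no bit of any check in $Q$. Therefore $Q$ avoids all unique neighbors of the label set of $X_{Q_0}$, of which there are at least $t/2$. Each pair is thus assigned to at most $(m-t/2)^q$ of the $m^q$ sequences, and
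\[
\nu^2\ge\Big(1-\frac t{2m}\Big)^{-q}=2^{\Omega(n)}.\qedhere
\]
\end{proof}

For (b), we reproduce the doubling of Code B inside $T(H)$, using $O(\log n)$ checks for each factor of two.

\begin{proof}[Proof of {\rm(b)}]
Here $\varepsilon\le1/21$. For a set $D$ of checks, let $I(D)$ be the set of their bits and put $V(D)=D\cup I(D)$. Call $D$ \emph{closed} if every check outside $D$ has at most one bit in $I(D)$. To \emph{close} $D$, add checks having at least two bits in the current $I(D)$, one at a time, for as long as possible.

A \emph{cascade} is an ordered set of checks in which each check has a designated bit, its \emph{head}, that lies in no earlier check. Fix a bit $a_0$ of the first check other than its head. Define $y$ on $I(D)$ as follows: $y_{a_0}=1$; $y_i=0$ for every other bit that is not a head; and the value of each head is the sum of the values of the other bits in its check. This is a valid recursion, and appending checks to a cascade does not change the existing values.

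\smallskip
\emph{Step 1: closing keeps the set small.}
Put $\gamma=\alpha\min(1,\beta/2)/(4d_c+4)$. Suppose $D$ is built from $c\le\gamma n$ freely chosen checks and $z$ checks added while closing, interleaved in any way. We claim that $z\le2c$ throughout.

Consider the number of edges minus the number of vertices spanned by $V(D)$. A chosen check lowers it by at most $1$, and a closing check raises it by at least $1$. At the first moment when $z=2c+1$, it would be at least $c+1$, while $|V(D)|\le(d_c+1)(3c+1)\le\alpha n$. As $c+1>\varepsilon(d_c+1)(3c+1)$, this contradicts (S). Thus, throughout the construction,
\begin{equation}\label{eq:small}
|V(D)|\le\alpha n\min(1,\beta/2).
\end{equation}

\smallskip
\emph{Step 2: closing a cascade.}
Let $D$ be a cascade such that every check outside $D$ has at least three bits outside $I(D)$. We claim that the checks added in closing $D$ can be appended, in a suitable order, so as to give a cascade.

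Let $D'$ be a nonempty set of the added checks. Suppose that every bit of $I(D')\setminus I(D)$ lies in at least two checks of $D'$. If there are $E$ edges between these bits and $D'$, then this subgraph has at most $E/2+E/3$ vertices. That contradicts (S), in view of \eqref{eq:small}. So some check of $D'$ has a bit lying in no other check of $D\cup D'$. Put that check last, with this bit as its head, and repeat with the remaining added checks. This proves the claim.

By (S), two checks share at most two bits. We may therefore start with a single check and close it. The result is a closed cascade in which some head has value at least $1$.

\smallskip
\emph{Step 3: finding a short path.}
Let $D$ be a closed cascade. Among the heads of largest value, let $a$ be the last. Any other check of $D$ containing $a$ would come later and have a head of value at least $y_a$. So $a$ lies in only one check of $D$, and hence in two distinct checks $j,j'\notin D$.

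Let $T'$ be obtained from $T(H)$ by deleting $V(D)$. Its bits have degree $d_v\ge3$, and its checks have degree at least $d_c-1\ge5$. Let $X$ be a ball in $T'$ and let $X^+$ be the ball of radius one more. Then $X^+$ spans at least $3|X|/2$ edges. By (S), either $|X^+|>\alpha n$ or $|X^+|\ge1.4|X|$. Once $|X|>\alpha n$, (E) and \eqref{eq:small} give $|X^+|\ge(1+\beta/2)|X|$ until $X$ contains more than half of the vertices of $T(H)$. So the balls around $j$ and $j'$ meet at radius $O(\log n)$. Take a shortest path in $T'$ between them,
\[
j=p_0,\ b_1,\ p_1,\ \dots,\ b_\ell,\ p_\ell=j',\qquad 1\le\ell=O(\log n).
\]

\smallskip
\emph{Step 4: doubling.}
Append $p_0,\dots,p_\ell$ to $D$ as chosen checks. For $s<\ell$, let $b_{s+1}$ be the head of $p_s$. It lies in no earlier check, because the path is shortest. For the same reason, the only other check of the path that shares bits of $T'$ with $p_\ell$ is $p_{\ell-1}$. They share at most two, so $p_\ell$ has a bit $h$ lying in no earlier check. Make $h$ its head. Since $a$ lies in both $p_0$ and $p_\ell$, we get
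\[
y_a\le y_{b_1}\le\dots\le y_{b_\ell},\qquad y_h\ge y_{b_\ell}+y_a\ge2y_a .
\]

Next we verify the hypothesis of Step 2. Let $p$ be a check outside the enlarged cascade. If $p$ shares bits of $T'$ with both $p_s$ and $p_{s'}$, then $|s-s'|\le2$, again because the path is shortest. Suppose $p$ had three bits in $T'$ that lie in checks of the path. These bits, together with a segment of the path containing at most three checks, would span a connected graph on at most eight vertices. Adding $p$ would give a graph on at most nine vertices with more edges than vertices, contrary to (S). So $p$ has at most two such bits. It also has at most one bit in the old set $I(D)$, which leaves at least $d_c-3\ge3$ bits outside the enlarged cascade. By Step 2, closing gives a closed cascade again.

Each round of Steps 3 and 4 uses $O(\log n)$ chosen checks. We can therefore perform $R=\Omega(n/\log n)$ rounds within the budget $\gamma n$ of Step 1. We end with a closed cascade $D$ and a head $a$ with $y_a\ge2^R$.

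\smallskip
\emph{Step 5: the extreme ray.}
Extend $y$ to all bits by giving those outside $I(D)$ the value $\max_{i\in I(D)}y_i$. At a check of $D$, the head equals the sum of the other bits. At any other check, at least five bits have the maximal value. Hence $y\in K(H)$.

Consider the face of $K(H)$ on which every head equals the sum of the other bits in its check, and every bit of $I(D)\setminus\{a_0\}$ that is not a head is zero. On this face, $\omega_a=y_a\,\omega_{a_0}$. The face contains $y$, so one of its extreme rays has a generator $\rho$ with $\rho_{a_0}\ge1$. Then $\Delta(H)\ge\rho_a\ge2^R$. The remaining assertions follow from Lemma~\ref{lem:degree}.
\end{proof}

The entries of a pseudo-codeword from an $M$-cover are at most $M$. So the ray found in Step 5 is realized only in covers with $M\ge2^R$. Combining this with Th.~\ref{th:main}, Lemma~\ref{lem:random} and Th.~\ref{th:regular}, we obtain our last result.

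\begin{corollary}
Fix $3\le d_v<d_c$. For almost all $(d_v,d_c)$-regular matrices $H$, the least size of a zeta function with nonnegative weights and Newton polyhedron $K(H)$ is $2^{\Theta(n)}$. If $d_c\ge6$, the least size with complex weights lies between $2^{\Omega(n/\log n)}$ and $2^{O(n)}$, and some extreme ray of $K(H)$ is realized only in $M$-covers with $M\ge2^{\Omega(n/\log n)}$. \qed
\end{corollary}

\end{document}
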